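\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\neff}{\mathsf{n}_{\rm eff}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of the Optimal Rate for Neural Regression under Multisource Covariate Shift}
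\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu, Xu, Kumar and Wang recently determined how accurately a compositional regression function can be learned from many sources with different designs and noise levels. Up to logarithms, the minimax risk under the target distribution is $\neff^{-2p/(2p+K)}$, where
\[
\neff=\sum_{j=1}^{\rmJ}\frac{n_j}{(1+\sigma_{\rho,j})\sigma_{\epsilon,j}^2},
\]
and a weighted least-squares ReLU network attains it. We give a short proof of this theorem, for the same estimator and with the same logarithmic factor. The stochastic part of the upper bound reduces to a one-sided exponential inequality for a single observation. That inequality, an identity for harmonic means and a variance computation also yield their guarantee for the adaptive estimator. A direct proof of the matching lower bound is included.
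\end{abstract}

\section{Introduction}\label{sec:intro}

Labeled data are often collected from several populations, none of which is the population on which predictions will be made. When all of them share one regression function, every sample is informative. How informative it is depends on its size, its noise level and its overlap with the target.

In the model considered here, source $j\in\{1,\ldots,\rmJ\}$ supplies
\begin{equation}\label{eq:model}
Y_{ij}=f^*(X_{ij})+\epsilon_{ij},\qquad X_{ij}\sim\cP_j,\qquad i=1,\ldots,n_j,
\end{equation}
and an estimator $\widehat f$ is judged by $\E\|\widehat f-f^*\|_{\cQ}^2$, where $\|\cdot\|_\cQ$ is the $L^2$ norm of a target distribution $\cQ$. \citet{xu2026} showed that the worth of all the samples together is measured by
\begin{equation}\label{eq:neff}
\neff=\sum_{j=1}^{\rmJ}\frac{n_j}{(1+\sigma_{\rho,j})\sigma_{\epsilon,j}^2},
\end{equation}
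where $\sigma_{\epsilon,j}^2$ is the noise variance and $\sigma_{\rho,j}$ is the sub-Gaussian scale of $d\cQ/d\cP_j$. Their main theorem bounds the risk of an oracle weighted network estimator in terms of $\neff$. They complement it with a lower bound and an adaptive version. This paper gives simpler proofs of all three results.

\subsection{Literature review}

Reweighting by the density ratio is the classical response to covariate shift \citep{shimodaira2000}, and truncating the weights controls their variance \citep{ionides2008}. \citet{ma2023} prove that truncated weights give nearly optimal kernel ridge regression. Weighting against a mixture of several sampling distributions is the balance heuristic of \citet{veach1995}. For ReLU networks without shift, nearly optimal rates over compositional classes are due to \citet{schmidthieber2020} and \citet{kohler2021}. Neural regression with one shifted source is studied by \citet{xu2025}, \citet{kengne2026} and \citet{yamamoto2026}.

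The closest work is \citet{xu2026}, to whom the model, the estimators and the theorems below are due. We know of no other proof of their results. For the oracle bound, they split the excess loss into a quadratic process and a noise process. They prove two-sided Bernstein-type bounds for the increments of each, localize over pairs of networks, and recombine. Further localization arguments handle the training and validation stages of the adaptive estimator.

Our tools are classical. Deriving fast rates from an exponential moment of the negative excess loss goes back to \citet{barron1991} and \citet{zhang2006}, and \citet{vanerven2015} develop it under the name of the central condition. Hold-out selection under moment conditions is studied by \citet{wegkamp2003} and \citet{mitchell2008}. The lower bound uses the method of \citet{assouad1983}; see also \citet{tsybakov2009}. What we add is the way these tools fit the multisource problem, which removes most of the existing proof.

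\subsection{Contributions}

\begin{itemize}
\item \textbf{One inequality for the oracle bound.}
The oracle weights satisfy $\sigma_{\epsilon,j}^2w_j\le1$. Under this condition the quadratic term of each observation's excess loss absorbs the exponential moment of its noise term, at one scale common to all sources. The two terms therefore never need to be separated. The resulting three-line computation \eqref{eq:key} replaces both localization arguments, and no tail bound is used.

\item \textbf{No further empirical process for the adaptive bound.}
The training stage is a second application of the same lemma. The identity \eqref{eq:harmonic} controls both the estimation error and the tail of the pooled density ratio. The validation stage needs only a variance bound, because there are logarithmically many candidates.

\item \textbf{Full strength.}
The estimators, tuning rules and logarithmic factors are those of \citet{xu2026}, and the number of sources is arbitrary. Their restriction $\sigma_{\rho,j}<n_j$ turns out to be unnecessary. We use none of their lemmas. Besides textbook inequalities, we import only a deterministic approximation theorem for H\"older functions \citep[Theorem~5]{schmidthieber2020}, on which their proof also relies.
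\end{itemize}

\section{Oracle estimation}\label{sec:oracle}

The covariates in \eqref{eq:model} are independent and take values in $[0,1]^d$, and the observations of any one source have a common law. We assume $\cQ\ll\cP_j$ and put $\rho_j=d\cQ/d\cP_j$. Throughout,
\begin{equation}\label{eq:notation}
N=\sum_{j=1}^{\rmJ}n_j,\qquad \ell=\log(eN),\qquad t=\sqrt{12\ell},\qquad
\tau_j=(1+\sigma_{\rho,j})\,t,\qquad \gamma=\frac{2p}{2p+K}.
\end{equation}

\begin{assumption}[\textbf{Noise}]\label{ass:noise}
The errors are centered, independent of one another and independent of the covariates. They have variances $\sigma_{\epsilon,j}^2$, and for some $C_\epsilon\ge1$ they satisfy $\E e^{s\epsilon_{ij}}\le\exp(C_\epsilon\sigma_{\epsilon,j}^2s^2/2)$ for all $s\in\mathbb R$.
\end{assumption}

\begin{assumption}[\textbf{Density ratio}]\label{ass:ratio}
There are numbers $\sigma_{\rho,j}\ge0$ with $\int e^{s(\rho_j-1)}\,d\cP_j\le\exp(\sigma_{\rho,j}^2s^2/2)$ for all $s\in\mathbb R$.
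\end{assumption}

\begin{definition}\label{def:holder}
Given $p\ge1$, put $q=\lceil p\rceil-1$. We call a $C^q$ function $u$ on a cube in $\mathbb R^K$ $(p,R)$-smooth when
\[
\sum_{|\alpha|\le q}\|\partial^\alpha u\|_\infty
+\max_{|\alpha|=q}\sup_{z\ne z'}\frac{|\partial^\alpha u(z)-\partial^\alpha u(z')|}{|z-z'|_2^{p-q}}\le R.
\]
\end{definition}

\begin{definition}\label{def:class}
For $1\le K\le d$, the class $\cH(1,p,K,R)$ consists of the functions $u(x_{\pi(1)},\ldots,x_{\pi(K)})$ on $[0,1]^d$, with $u$ being $(p,R)$-smooth on $[0,1]^K$ and $\pi(1),\ldots,\pi(K)\in\{1,\ldots,d\}$. The class $\cH(i+1,p,K,R)$ consists of the functions $u(h_1,\ldots,h_K)$, with $u$ being $(p,R)$-smooth on $[-R,R]^K$ and $h_1,\ldots,h_K\in\cH(i,p,K,R)$.
\end{definition}

\begin{assumption}[\textbf{Hierarchical composition}]\label{ass:class}
We have $f^*\in\cH(L,p,K,R)$ and $\|f^*\|_\infty\le M$.
\end{assumption}

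\subsection{Oracle estimator}

\begin{definition}[ReLU network class]\label{def:network}
A network of depth $\sD$ and width $\sW$ is a composition of $\sD$ affine maps $\mathbb R^d\to\mathbb R^{\sW}\to\cdots\to\mathbb R^{\sW}\to\mathbb R$, with $y\mapsto y_+$ applied to each coordinate between consecutive maps. Its parameters are the matrix entries and the biases. The class $\cF(\sD,\sW,\sS,\sC_A,\sC_M)$ consists of those networks that have at most $\sS$ nonzero parameters, all in $[-\sC_A,\sC_A]$, and are bounded in absolute value by $\sC_M$ on $[0,1]^d$.
\end{definition}

All minimizers are taken to be measurable. The oracle estimator is
\begin{equation}\label{eq:oracle}
\widehat f\in\operatorname*{arg\,min}_{f\in\cF(\sD,\sW,\sS,\sC_A,\sC_M)}
\sum_{j=1}^{\rmJ}\sum_{i=1}^{n_j}w_j(X_{ij})\{Y_{ij}-f(X_{ij})\}^2,
\qquad
w_j=\frac{\min\{\rho_j/\tau_j,1\}}{\sigma_{\epsilon,j}^2}.
\end{equation}

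\subsection{Statistical guarantees}

The first statement is the main theorem of \citet{xu2026}.

\begin{theorem}[Oracle prediction bound]\label{thm:oracle}
Let Assumptions~\ref{ass:noise}--\ref{ass:class} hold, with $\min_j\sigma_{\epsilon,j}^2\ge c_\epsilon>0$ and $\neff\ge t$, and let $\sC_M\ge M$. There are positive constants $\sC_A\ge1$ and $C_1,\ldots,C_4$, determined by $d,L,p,K,R,M,c_\epsilon,C_\epsilon,\sC_M$, for which the estimator \eqref{eq:oracle} with
\[
\sD=\lceil C_1\ell\rceil,\qquad
\sW=\bigl\lceil C_2(\neff/t)^{K/(2p+K)}\bigr\rceil,\qquad
\sS=\lceil C_3\sW\sD\rceil
\]
satisfies
\[
\E\|\widehat f-f^*\|_\cQ^2\le C_4\,\neff^{-2p/(2p+K)}\,\ell^{\,3+p/(2p+K)}.
\]
\end{theorem}

The proof, in Appendix~\ref{app:oracle}, has two parts. Least squares with any weights $0\le w_j\le\sigma_{\epsilon,j}^{-2}$ obeys an oracle inequality in $L^2(\mu)$, where $d\mu=\sum_jn_jw_j\,d\cP_j$. For the weights in \eqref{eq:oracle}, $\mu$ differs from $(\neff/t)\cQ$ by a measure of bounded mass.

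The power of $\neff$ cannot be improved.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $n_j$, $\sigma_{\epsilon,j}^2>0$ and $\sigma_{\rho,j}\ge0$, $j=1,\ldots,\rmJ$, with $\neff\ge1$. For a constant $c_0>0$ determined by $L,p,K,R,M$,
\[
\inf_{\widetilde f}\sup\ \E\|\widetilde f-f^*\|_\cQ^2\ge c_0\,\neff^{-2p/(2p+K)}.
\]
Here $\widetilde f$ ranges over all estimators, and the supremum ranges over all models that satisfy Assumptions~\ref{ass:noise}--\ref{ass:class} with these parameters.
\end{theorem}

\section{Adaptive estimation}\label{sec:adaptive}

Now suppose that $\rho_j$, $\sigma_{\rho,j}$ and $\sigma_{\epsilon,j}^2$ are unknown, but that preliminary estimates of the ratios are at hand.

\begin{assumption}[\textbf{Density-ratio estimates}]\label{ass:estimates}
The estimates $(\widehat\rho_1,\ldots,\widehat\rho_\rmJ)$ are independent of the labeled data, and $\E\|\widehat\rho_j-\rho_j\|_{\cP_j}^2\le\varepsilon_j^2$ for each $j$.
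\end{assumption}

\subsection{Adaptive estimator}

Divide the indices of source $j$ into three blocks $\cI_{j,0},\cI_{j,1},\cI_{j,2}$ of size $n_j/3$. Algorithm~\ref{alg:adaptive} restates the procedure of \citet{xu2026}. It uses the classes $\cF_\lambda=\cF(\sD,\sW_\lambda,\sS_\lambda,\sC_A,M)$, where
\begin{equation}\label{eq:adaptive-size}
\sD=\lceil C_\sD\ell\rceil,\qquad
\sW_\lambda=\max\Bigl\{d,\Bigl\lceil C_\sW\Bigl(\frac{N_{\widehat\nu}}{\lambda\ell^3}\Bigr)^{K/(2p+K)}\Bigr\rceil\Bigr\},\qquad
\sS_\lambda=\lceil C_\sS\sW_\lambda\ell\rceil .
\end{equation}

\begin{algorithm}[ht]
\caption{The adaptive estimator of \citet{xu2026}}\label{alg:adaptive}
\small
\textbf{Step 1.} Let $\widehat V_j$ be the unbiased sample variance of $(Y_{ij})_{i\in\cI_{j,0}}$, and put
\[
\widehat\nu_j=\max\{N^{-1},\widehat V_j\},\qquad
N_{\widehat\nu}=\sum_j\frac{n_j}{3\widehat\nu_j},\qquad
\widehat\alpha_j=\frac{n_j}{3\widehat\nu_jN_{\widehat\nu}},\qquad
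\delta_N=\min\{\ell^{-1},\widehat\alpha_1,\ldots,\widehat\alpha_\rmJ\},
\]
\[
\widehat\rho=\Bigl(\sum_j\frac{\widehat\alpha_j}{\max\{\delta_N,\widehat\rho_j\}}\Bigr)^{-1},\qquad
\widehat r=\max\{1,\widehat\rho\}.
\]
\textbf{Step 2.} Output $\widehat f=0$ if $N_{\widehat\nu}<1$. Otherwise let $\Lambda$ be the set of powers of two in $[1,N_{\widehat\nu}]$, and for $\lambda\in\Lambda$ fit
\[
\widehat f_\lambda\in\operatorname*{arg\,min}_{f\in\cF_\lambda}\sum_j\sum_{i\in\cI_{j,1}}
\frac{\min\{\widehat r(X_{ij}),\lambda\}}{\widehat\nu_j}\{Y_{ij}-f(X_{ij})\}^2 .
\]
\textbf{Step 3.} Output $\widehat f=\widehat f_{\widehat\lambda}$, where $\widehat\lambda$ is the smallest minimizer over $\Lambda$ of
\[
\sum_j\sum_{i\in\cI_{j,2}}\frac{\widehat r(X_{ij})}{\widehat\nu_j}\{Y_{ij}-\widehat f_\lambda(X_{ij})\}^2 .
\]
\end{algorithm}

The population versions of $\widehat\nu_j$ and $\widehat\alpha_j$ are $\nu_j^*=\operatorname{Var}(Y_{ij})$ and $\alpha_j^*=(n_j/\nu_j^*)/\sum_k(n_k/\nu_k^*)$.

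\begin{theorem}[Adaptive prediction bound]\label{thm:adaptive}
Let Assumptions~\ref{ass:noise}--\ref{ass:estimates} hold with $\min_j\sigma_{\epsilon,j}^2\ge c_\epsilon>0$. Let each $n_j$ be a multiple of three with $n_j\ge\max\{6,C_0\ell\}$, where $C_0$ is a large constant determined by $M,c_\epsilon,C_\epsilon$. There is a constant $C_*$, determined by $d,L,p,K,R,M,c_\epsilon$, such that for any fixed $\sC_A,C_\sD,C_\sW,C_\sS\ge C_*$ the output of Algorithm~\ref{alg:adaptive} satisfies
\[
\E\|\widehat f-f^*\|_\cQ^2\le C\,\neff^{-2p/(2p+K)}\,\ell^{\,7p/(2p+K)}+C\sum_{j=1}^{\rmJ}\frac{\varepsilon_j^2}{\alpha_j^*}.
\]
The constant $C$ depends only on $d,L,p,K,R,M,c_\epsilon,C_\epsilon$ and the four tuning constants.
\end{theorem}

This implies Theorem~3 of \citet{xu2026}, which is stated for large $N$ and has an additional term of order $N^{-3}$.

\begin{thebibliography}{99}

\bibitem[Assouad(1983)]{assouad1983}
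P.~Assouad. Deux remarques sur l'estimation. \emph{C. R. Acad. Sci. Paris S\'er. I}, 296:1021--1024, 1983.

\bibitem[Barron and Cover(1991)]{barron1991}
A.~R. Barron and T.~M. Cover. Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory}, 37:1034--1054, 1991.

\bibitem[Ionides(2008)]{ionides2008}
E.~L. Ionides. Truncated importance sampling. \emph{J. Comput. Graph. Statist.}, 17:295--311, 2008.

\bibitem[Kengne and Mossa Ockegna(2026)]{kengne2026}
W.~Kengne and E.~Mossa Ockegna. Adaptive deep nonparametric regression from dependent data under covariate shift. arXiv:2607.20309, 2026.

\bibitem[Kohler and Langer(2021)]{kohler2021}
M.~Kohler and S.~Langer. On the rate of convergence of fully connected deep neural network regression estimates. \emph{Ann. Statist.}, 49:2231--2249, 2021.

\bibitem[Ma et~al.(2023)]{ma2023}
C.~Ma, R.~Pathak, and M.~J. Wainwright. Optimally tackling covariate shift in RKHS-based nonparametric regression. \emph{Ann. Statist.}, 51:738--761, 2023.

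\bibitem[Mitchell and van~de Geer(2008)]{mitchell2008}
C.~Mitchell and S.~van~de Geer. Optimal oracle inequalities for model selection. arXiv:0806.4140, 2008.

\bibitem[Schmidt-Hieber(2020)]{schmidthieber2020}
J.~Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.}, 48:1875--1897, 2020.

\bibitem[Shimodaira(2000)]{shimodaira2000}
H.~Shimodaira. Improving predictive inference under covariate shift by weighting the log-likelihood function. \emph{J. Statist. Plann. Inference}, 90:227--244, 2000.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[van Erven et~al.(2015)]{vanerven2015}
T.~van Erven, P.~D. Gr\"unwald, N.~A. Mehta, M.~D. Reid, and R.~C. Williamson. Fast rates in statistical and online learning. \emph{J. Mach. Learn. Res.}, 16:1793--1861, 2015.

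\bibitem[Veach and Guibas(1995)]{veach1995}
E.~Veach and L.~J. Guibas. Optimally combining sampling techniques for Monte Carlo rendering. In \emph{Proceedings of SIGGRAPH}, pages 419--428, 1995.

\bibitem[Vershynin(2018)]{vershynin2018}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wegkamp(2003)]{wegkamp2003}
M.~Wegkamp. Model selection in nonparametric regression. \emph{Ann. Statist.}, 31:252--273, 2003.

\bibitem[Xu et~al.(2026)]{xu2026}
C.~Xu, H.~Xu, S.~Kumar, and D.~Wang. Optimal neural estimation for high-dimensional nonparametric regression under multisource covariate shift. arXiv:2610.40331, 2026.

\bibitem[Xu et~al.(2025)]{xu2025}
S.~Xu, Z.~Yu, and J.~Huang. Estimating unbounded density ratios: Applications in error control under covariate shift. arXiv:2504.01031, 2025.

\bibitem[Yamamoto and Wainwright(2026)]{yamamoto2026}
K.~Yamamoto and M.~J. Wainwright. TILT: Target-induced loss tilting under covariate shift. arXiv:2605.14280, 2026.

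\bibitem[Zhang(2006)]{zhang2006}
T.~Zhang. Information-theoretic upper and lower bounds for statistical estimation. \emph{IEEE Trans. Inform. Theory}, 52:1307--1321, 2006.

\end{thebibliography}

\appendix

\section{Technical results for Section~\ref{sec:oracle}}\label{app:oracle}

In Appendices~\ref{app:oracle}--\ref{app:aux}, Assumptions~\ref{ass:noise}--\ref{ass:class} hold, $\sigma_{\epsilon,j}^2\ge c_\epsilon$ and $\sC_M\ge M$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d,L,p,K,R,M,c_\epsilon,C_\epsilon,\sC_M$ and the fixed tuning constants. Note that $\neff\le N/c_\epsilon$.

\subsection{Bounded-weight regression}

\begin{lemma}\label{lem:erm}
Fix index sets $\cI_j\subseteq\{1,\ldots,n_j\}$ and measurable weights $0\le w_j\le\sigma_{\epsilon,j}^{-2}$, and put $d\mu=\sum_j|\cI_j|\,w_j\,d\cP_j$. Let $\cF$ be a class of measurable functions bounded by $\sC_M$, with a finite $N^{-1}$-net $\cG\subseteq\cF$ in the uniform norm. If $\widehat f$ minimizes $\sum_j\sum_{i\in\cI_j}w_j(X_{ij})\{Y_{ij}-f(X_{ij})\}^2$ over $\cF$, then
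\[
\E\|\widehat f-f^*\|_\mu^2\le4\inf_{f\in\cF}\|f-f^*\|_\mu^2+C(1+\log|\cG|),
\]
where $C$ depends only on $\sC_M,c_\epsilon,C_\epsilon$.
\end{lemma}

\begin{proof}
{\bf Step 1.}
For $f\in\cF$, write $h=f-f^*$ and
\[
\cL(f)=\sum_j\sum_{i\in\cI_j}w_j(X_{ij})\{h(X_{ij})^2-2\epsilon_{ij}h(X_{ij})\},\qquad
Z(f)=\tfrac14\|h\|_\mu^2-\cL(f).
\]
Then $\widehat f$ minimizes $\cL$, and $\E\cL(f)=\|h\|_\mu^2$ for fixed $f$. Put $\eta=\min\{1/(4C_\epsilon),\,c_\epsilon/(2\sC_M^2)\}$. For one observation $(X,\epsilon)$ of source $j$, with $w=w_j(X)$ and $h=h(X)$,
\begin{align}
\E\bigl[e^{-\eta w(h^2-2\epsilon h)}\bigm|X\bigr]
&\le\exp\{-\eta wh^2(1-2\eta C_\epsilon\sigma_{\epsilon,j}^2w)\}\nonumber\\
&\le\exp(-\eta wh^2/2)\label{eq:key}\\
&\le1-\eta wh^2/4.\nonumber
\end{align}
The first line is Assumption~\ref{ass:noise}, and the second holds because $\sigma_{\epsilon,j}^2w\le1$. The third is $e^{-u}\le1-u/2$ on $[0,1]$, which applies because $wh^2\le4\sC_M^2/c_\epsilon$. Average over $X$, use $1-u\le e^{-u}$, and multiply over the observations. This gives $\E e^{\eta Z(f)}\le1$. By Jensen's inequality,
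\[
\E\max_{g\in\cG}Z(g)\le\eta^{-1}\log\sum_{g\in\cG}\E e^{\eta Z(g)}\le\eta^{-1}\log|\cG|.
\]

{\bf Step 2.}
Since $|(f-f^*)^2-(g-f^*)^2|\le4\sC_M|f-g|$, the map $Z$ is Lipschitz in the uniform norm with constant $\sum_{i,j}\sigma_{\epsilon,j}^{-2}(5\sC_M+2|\epsilon_{ij}|)$. This constant has mean at most $N(5\sC_M/c_\epsilon+2/\sqrt{c_\epsilon})$. Moving $\widehat f$ to a nearest point of $\cG$ therefore gives $\E Z(\widehat f)\lesssim1+\log|\cG|$. Finally, for any fixed $f\in\cF$,
\[
\tfrac14\|\widehat f-f^*\|_\mu^2=\cL(\widehat f)+Z(\widehat f)\le\cL(f)+Z(\widehat f).
\]
Taking expectations completes the proof.
\end{proof}

For $1\le m\le N/c_\epsilon$, say that $\cF(\sD,\sW,\sS,\sC_A,\sC_M)$ has \emph{size $m$} if
\begin{equation}\label{eq:size}
C_*\le\sC_A\lesssim1,\qquad
C_*\ell\le\sD\lesssim\ell,\qquad
C_*m\le\sW\lesssim m,\qquad
C_*(m\ell+\sD)\le\sS\lesssim m\ell,
\end{equation}
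where $C_*\ge\max\{2,d\}$ is the constant of Lemma~\ref{lem:network}. That lemma records two standard deterministic facts: such a class approximates $f^*$ uniformly to within $O(m^{-p/K})$, and one can take $\log|\cG|\lesssim m\ell^3$. For a class of size $m$, Lemma~\ref{lem:erm} thus reads
\begin{equation}\label{eq:master}
\E\|\widehat f-f^*\|_\mu^2\lesssim\mu([0,1]^d)\,m^{-2p/K}+m\ell^3 .
\end{equation}

\subsection{Truncated importance weights}

\begin{lemma}\label{lem:clip}
For each $j$, $\|(\rho_j/\tau_j-1)_+\|_{\cP_j}\le N^{-3}$.
\end{lemma}

\begin{proof}
Put $b=1/(1+\sigma_{\rho,j})\in(0,1]$. Assumption~\ref{ass:ratio} with $s=bt$, together with $t\ge2$, gives
\[
\int e^{t^2\rho_j/\tau_j}\,d\cP_j\le e^{bt+(1-b)^2t^2/2}\le e^{t^2/2}.
\]
Since $u_+^2\le e^{t^2u}$ for all real $u$, the squared norm is at most $e^{-t^2/2}=(eN)^{-6}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

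\begin{proof}
Put $n=\neff/t=\sum_jn_j/(\sigma_{\epsilon,j}^2\tau_j)$ and $m=n^{1-\gamma}$, so that $1\le m\le n\le N/c_\epsilon$ and $nm^{-2p/K}=m$. With $\sC_A=C_1=C_2=C_*$ and $C_3=2$, the network class has size $m$. Let $\mu$ be the measure of Lemma~\ref{lem:erm} for the full sample and the weights in \eqref{eq:oracle}. Because $\rho_j\,d\cP_j=d\cQ$,
\[
n\,d\cQ-d\mu=\sum_j\frac{n_j}{\sigma_{\epsilon,j}^2}\Bigl(\frac{\rho_j}{\tau_j}-1\Bigr)_+d\cP_j .
\]
This measure is nonnegative, and its mass is at most $1/c_\epsilon$ by Lemma~\ref{lem:clip}. Hence \eqref{eq:master} gives
\[
n\,\E\|\widehat f-f^*\|_\cQ^2\le\E\|\widehat f-f^*\|_\mu^2+4\sC_M^2/c_\epsilon
\lesssim nm^{-2p/K}+m\ell^3+1\lesssim m\ell^3 .
\]
Divide by $n$ and use $m/n=(t/\neff)^\gamma\asymp\neff^{-\gamma}\ell^{\gamma/2}$.
\end{proof}

\section{Technical results for Section~\ref{sec:adaptive}}\label{app:adaptive}

In this appendix the hypotheses of Theorem~\ref{thm:adaptive} hold and $\sC_M=M$. We have
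$\sigma_{\epsilon,j}^2\le\nu_j^*\le\sigma_{\epsilon,j}^2+M^2\lesssim\sigma_{\epsilon,j}^2$. The first lemma is routine and parallels Lemma~6 of \citet{xu2026}.

\begin{lemma}\label{lem:variance}
If $N\ge1/c_\epsilon$, the event $\mathcal E=\{\nu_j^*/2\le\widehat\nu_j\le3\nu_j^*\text{ for all }j\}$ has probability at least $1-N^{-1}$.
\end{lemma}

\begin{proof}
Fix $j$, let $k=n_j/3\ge2$, and let bars denote averages over $\cI_{j,0}$. The variables $U_i=(Y_{ij}-\E Y_{ij})/\sqrt{\nu_j^*}$ have unit variance. By Hoeffding's lemma they are sub-Gaussian with variance proxy $C_\epsilon+M^2/c_\epsilon$, so the $U_i^2-1$ are centered and sub-exponential. The Hoeffding and Bernstein inequalities \citep[Sections~2.6--2.8]{vershynin2018} show that $|\overline U|\le1/2$ and $|\overline{U^2}-1|\le1/4$ outside an event of probability $4e^{-ck}$, where $c>0$ depends only on the variance proxy. When both bounds hold,
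\[
\widehat V_j/\nu_j^*=\tfrac{k}{k-1}\bigl(\overline{U^2}-\overline U^{\,2}\bigr)\in[1/2,3].
\]
The floor $N^{-1}\le\nu_j^*$ preserves this inclusion. For $C_0\ge6/c$, a union bound gives $\mathbb P(\mathcal E^c)\le4N(eN)^{-2}\le N^{-1}$.
\end{proof}

Now fix the outcome of Step~1 of the algorithm, and define
\[
\cP=\sum_j\widehat\alpha_j\cP_j,\qquad \rho=\frac{d\cQ}{d\cP},\qquad
\lambda_*=\Bigl(\sum_j\frac{\widehat\alpha_j}{\tau_j}\Bigr)^{-1}\ge1 .
\]
The second use of \eqref{eq:harmonic} below is a form of an identity in Lemma~7 of \citet{xu2026}. The first use replaces their tail analysis. We allow an additive constant in the bounds, which will cost nothing because $\widehat r\ge1$.

\begin{lemma}\label{lem:pool}
There is a function $v\ge0$ such that, $\cP$-almost surely,
\[
|\widehat r-\rho|\le2+v,\qquad \widehat r\le\lambda_*+2+v,
\]
and
\[
\|v\|_\cP^2\le2\lambda_*^2N^{-6}+2\sum_j\widehat\alpha_j^{-1}\|\widehat\rho_j-\rho_j\|_{\cP_j}^2 .
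\]
\end{lemma}

\begin{proof}
Let $g_j=d\cP_j/d\cP$. Almost surely, $\sum_j\widehat\alpha_jg_j=1$ and $\rho=g_j\rho_j$ for each $j$. Hence, for any positive $u_1,\ldots,u_\rmJ$,
\begin{equation}\label{eq:harmonic}
\rho\sum_j\frac{\widehat\alpha_j}{u_j}-1=\sum_j\widehat\alpha_jg_j\Bigl(\frac{\rho_j}{u_j}-1\Bigr).
\end{equation}

First take $u_j=\tau_j$. Then $\rho/\lambda_*-1$ is a convex combination of the $\rho_j/\tau_j-1$. By Jensen's inequality and Lemma~\ref{lem:clip}, $v_1=(\rho-\lambda_*)_+$ satisfies
\[
\|v_1\|_\cP^2\le\lambda_*^2\sum_j\widehat\alpha_j\|(\rho_j/\tau_j-1)_+\|_{\cP_j}^2\le\lambda_*^2N^{-6}.
\]

Next take $u_j=\max\{\delta_N,\widehat\rho_j\}$ and multiply \eqref{eq:harmonic} by $\widehat\rho$. Then $\rho-\widehat\rho$ is a convex combination of the $g_j(\rho_j-u_j)$, with coefficients $\widehat\alpha_j\widehat\rho/u_j$. Since $|\rho_j-u_j|\le|\rho_j-\widehat\rho_j|+\delta_N$ and $g_j\delta_N\le g_j\widehat\alpha_j\le1$, we get $|\rho-\widehat\rho|\le1+v_2$ with $v_2=\max_jg_j|\widehat\rho_j-\rho_j|$. Also $g_j^2\,d\cP\le\widehat\alpha_j^{-1}d\cP_j$, so $\|v_2\|_\cP^2\le\sum_j\widehat\alpha_j^{-1}\|\widehat\rho_j-\rho_j\|_{\cP_j}^2$. As $|\widehat r-\widehat\rho|\le1$, the function $v=v_1+v_2$ has the stated properties.
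\end{proof}

\subsection{Proof of Theorem~\ref{thm:adaptive}}

\begin{proof}
{\bf Step 1 (reduction).}
The loss never exceeds $4M^2$, so we may assume that $\neff/\ell^{7/2}$ exceeds any prescribed constant. Since $\neff\le N/c_\epsilon$, this ensures $N\ge1/c_\epsilon$ and $N^{-1}\lesssim\neff^{-\gamma}$. By Lemma~\ref{lem:variance}, the contribution of $\mathcal E^c$ is within the claimed bound. We condition on the blocks $\cI_{j,0}$ and on the $\widehat\rho_j$, and work on $\mathcal E$. Writing $n=N_{\widehat\nu}$, we have
\[
\sigma_{\epsilon,j}^2/2\le\widehat\nu_j\lesssim\sigma_{\epsilon,j}^2,\qquad
\widehat\alpha_j\ge\alpha_j^*/6,\qquad n\le N/c_\epsilon,\qquad
\frac n{\lambda_*}=\sum_j\frac{n_j}{3\widehat\nu_j\tau_j}\asymp\frac{\neff}{\sqrt\ell}.
\]
In particular $n\ge2\lambda_*$, so we can fix $\lambda\in\Lambda\cap[\lambda_*,2\lambda_*]$. Put
\[
m=\Bigl(\frac{n}{\lambda\ell^3}\Bigr)^{1-\gamma},\qquad
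\phi=m^{-2p/K}=\frac{\lambda m\ell^3}{n}\asymp\Bigl(\frac{\ell^{7/2}}{\neff}\Bigr)^{\gamma},\qquad
\Delta=\phi+\|v\|_\cP^2,
\]
with $v$ from Lemma~\ref{lem:pool}. We may assume $m\ge2C_\sD$. Then $\phi\le1$ and $\sD\le m\ell$, and $\cF_\lambda$ has size $m$ by \eqref{eq:adaptive-size}. Since $\lambda_*^2N^{-6}\lesssim N^{-4}\lesssim\phi$, Lemma~\ref{lem:pool} and Assumption~\ref{ass:estimates} bound the unconditional mean of $\mathbf 1_{\mathcal E}\Delta$ by the right side of the theorem. It remains to show that the conditional risk is $\lesssim\Delta$.

Let $w=\min\{\widehat r,\lambda\}\ge1$. Lemma~\ref{lem:pool} gives $|\widehat r-\rho|\le2+v$ and $\widehat r\le w+2+v\le3\lambda+v$. Using $v\le1+v^2$ and $2\widehat rv\le\widehat r^{\,2}+v^2$, we obtain
\begin{equation}\label{eq:pointwise}
w\le\rho+3+v^2,\qquad \widehat r\le4w+v^2,\qquad
\widehat r^{\,2}\le6\lambda\widehat r+v^2,\qquad \rho\le4\widehat r+v^2 .
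\end{equation}
Define $\cR(f)=\int\widehat r\,(f-f^*)^2\,d\cP$.

{\bf Step 2 (training).}
The candidate $\widehat f_\lambda$ is a least-squares estimator with weights $w/(2\lambda\widehat\nu_j)\le\sigma_{\epsilon,j}^{-2}$, for which $d\mu=\frac{n}{2\lambda}w\,d\cP$. By \eqref{eq:master} and the first inequality in \eqref{eq:pointwise},
\[
\E\int w\,(\widehat f_\lambda-f^*)^2\,d\cP\lesssim\phi\,(4+\|v\|_\cP^2)+\phi\lesssim\Delta .
\]
The second inequality in \eqref{eq:pointwise} then gives $\E\cR(\widehat f_\lambda)\lesssim\Delta$.

{\bf Step 3 (validation).}
Condition also on the blocks $\cI_{j,1}$, so that the candidates are fixed. For a candidate $f$, write $h=f-f^*$ and
\[
\cL_{\rm val}(f)=\frac1n\sum_j\sum_{i\in\cI_{j,2}}\frac{\widehat r(X_{ij})}{\widehat\nu_j}\{h(X_{ij})^2-2\epsilon_{ij}h(X_{ij})\}.
\]
The output $\widehat f$ minimizes $\cL_{\rm val}$ among the candidates. The mean of $\cL_{\rm val}(f)$ is $\cR(f)$, and by the third inequality in \eqref{eq:pointwise},
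\[
\operatorname{Var}\cL_{\rm val}(f)
\le\frac1n\sum_j\widehat\alpha_j\int\widehat r^{\,2}h^2\,\frac{h^2+4\sigma_{\epsilon,j}^2}{\widehat\nu_j}\,d\cP_j
\lesssim\frac1n\int\widehat r^{\,2}h^2\,d\cP
\lesssim\frac\lambda n\{\cR(f)+\Delta\}.
\]
Thus $T(f)=\{\cR(f)-\cL_{\rm val}(f)\}^2/\{\cR(f)+\Delta\}$ has mean $\lesssim\lambda/n$. The inequality $2z\le s+z^2/s$, with $z=\cR(f)-\cL_{\rm val}(f)$ and $s=\cR(f)+\Delta>0$, says that $\cR(f)\le2\cL_{\rm val}(f)+\Delta+T(f)$. Consequently,
\[
\cR(\widehat f)\le2\cL_{\rm val}(\widehat f_\lambda)+\Delta+\sum_{\lambda'\in\Lambda}T(\widehat f_{\lambda'}).
\]
Take expectations over the validation blocks and then over the training blocks. Since $|\Lambda|\lambda/n\lesssim\ell\lambda/n\le\phi$, Step~2 gives $\E\cR(\widehat f)\lesssim\Delta$. By the last inequality in \eqref{eq:pointwise}, $\|\widehat f-f^*\|_\cQ^2\le4\cR(\widehat f)+4M^2\Delta$, which finishes the proof.
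\end{proof}

\section{Auxiliary results}\label{app:aux}

We use Theorem~5 of \citet{schmidthieber2020} in the following form. His H\"older norm agrees with that of Definition~\ref{def:holder} up to a factor depending on $p$ and $K$.

\begin{quote}
\emph{Given $p,K,R'$, there is $C\ge1$ with this property. For every $(p,R')$-smooth $u$ on $[0,1]^K$ and all integers $a\ge C$ and $b\ge1$, some ReLU network of depth at most $Cb$ and width at most $Ca$, with at most $Cab$ nonzero parameters, all in $[-1,1]$, approximates $u$ uniformly to within $C(a2^{-b}+a^{-p/K})$.}
\end{quote}

The next lemma follows from it by the usual composition and discretization arguments, as in that paper. We include them for completeness.

\begin{lemma}\label{lem:network}
There is $C_*\ge\max\{2,d\}$, determined by $d,L,p,K,R,M,c_\epsilon$, such that for $1\le m\le N/c_\epsilon$ every class $\cF$ satisfying \eqref{eq:size} contains an $f$ with $\|f-f^*\|_\infty\lesssim m^{-p/K}$, and has an $N^{-1}$-net $\cG\subseteq\cF$ in the uniform norm with $\log|\cG|\lesssim m\ell^3$.
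\end{lemma}

\begin{proof}
{\bf Step 1 (approximation).}
The constants in this step depend only on $L,p,K,R,M,c_\epsilon$. Call a function \emph{good} if it lies uniformly within $O(m^{-p/K})$ of a network of depth $O(\ell)$ and width $O(m)$ with $O(m\ell)$ nonzero parameters of size $O(1)$. The cited theorem, with $a=\lceil Cm\rceil$ and $b=\lceil(1+p/K)\log_2(2a)\rceil=O(\ell)$, shows that smooth functions on $[0,1]^K$ are good. Hence so are the members of $\cH(1,p,K,R)$.

Suppose $h=u(h_1,\ldots,h_K)$ with good $h_1,\ldots,h_K$. Extend their networks to a common depth using $y=y_+-(-y)_+$, which costs $O(1)$ parameters per layer, and run them in parallel. Apply $\chi(y)=\{(y+R)_+-(y-R)_+\}/(2R)\in[0,1]$ to each output. Feed the results to a network that approximates $z\mapsto u(2Rz_1-R,\ldots,2Rz_K-R)$ on $[0,1]^K$. The map $2R\chi-R$ is the projection onto $[-R,R]$, and $u$ is $R$-Lipschitz because $p\ge1$. So $h$ is good, and by induction $f^*$ is good.

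Project the final output onto $[-M,M]$ in the same way, extend the depth to $\sD$ with $O(\sD)$ more parameters, and add zero units to reach width $\sW$. For $C_*$ large enough, the result belongs to $\cF$.

{\bf Step 2 (covering).}
Put $A=\sC_A(\sW+1)$. Since $\sW\ge d$, there are at most $\sD A^2$ parameters, and the outputs of layer $k$ are bounded by $A^k$. If every parameter changes by at most $\delta$ within $[-\sC_A,\sC_A]$, the change $e_k$ in these outputs satisfies $e_k\le Ae_{k-1}+\delta A^k$. Hence $e_\sD\le\delta\sD A^\sD$, which equals $N^{-1}$ for $\delta=(N\sD A^\sD)^{-1}$.

Cut $[-\sC_A,\sC_A]$ into $\lceil2\sC_A/\delta\rceil$ intervals of length at most $\delta$. Label each network by the positions of its nonzero parameters and the intervals containing them. One member of $\cF$ for each label that occurs gives an $N^{-1}$-net $\cG$, and
\[
\log|\cG|\le\sS\log\bigl(1+\sD A^2\lceil2\sC_A/\delta\rceil\bigr)\lesssim\sS(\sD\log A+\ell)\lesssim m\ell^3 .\qedhere
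\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We keep the source distributions of \citet{xu2026} and their embedding into $\cH(L,p,K,R)$. Testing one cell at a time replaces their packing argument and Fano's inequality.

\begin{proof}
{\bf Step 1 (models).}
Let $\cQ$ be uniform on $[0,1]^d$, let the errors be Gaussian, and put
\[
\cP_j=b_j\cQ+(1-b_j)\delta_0,\qquad b_j=\frac1{\max\{1,\sigma_{\rho,j}\}}\le\frac2{1+\sigma_{\rho,j}},
\]
where $\delta_0$ is the point mass at the origin. Either $\rho_j=1$, or $\rho_j$ has mean one and lies in $[0,\sigma_{\rho,j}]$. So Assumption~\ref{ass:ratio} holds by Hoeffding's lemma.

Fix $\psi\in C^\infty(\mathbb R^K)$ with compact support in $(0,1)^K$ and $\int\psi^2=1$, and let $k=\lceil\neff^{1/(2p+K)}\rceil$. For $a\in\{0,\ldots,k-1\}^K$ and signs $\omega_a=\pm1$, put
\[
\psi_a(x)=ck^{-p}\psi\bigl(k(x_1,\ldots,x_K)-a\bigr),\qquad f_\omega=\sum_a\omega_a\psi_a .
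\]
The $\psi_a$ vanish at the origin and are supported in disjoint cells $B_a$. The derivatives of $f_\omega$ of order $i\le q+1$ are $O(ck^{i-p})$. Those of order $q$ therefore have increments
\[
O\bigl(c\min\{k^{q-p},\,k^{q+1-p}|z-z'|_2\}\bigr)=O\bigl(c|z-z'|_2^{p-q}\bigr).
\]
Let $\theta=R/(1+R)$. For a small $c\le1/\sqrt8$ depending only on $L,p,K,R,M$, we thus have $\|f_\omega\|_\infty\le M$ and $\theta^{1-L}f_\omega\in\cH(1,p,K,R)$. The map $z\mapsto\theta z_1$ is $(p,R)$-smooth on $[-R,R]^K$, and applying it $L-1$ times gives $f_\omega\in\cH(L,p,K,R)$.

{\bf Step 2 (testing).}
Put $\beta=\|\psi_a\|_\cQ^2=c^2k^{-2p-K}\le c^2/\neff$. If $\omega$ and $\omega'$ differ only at $a$, the Kullback--Leibler divergence between the laws of the data is
\[
\sum_j\frac{n_j}{2\sigma_{\epsilon,j}^2}\,4b_j\beta\le4\neff\beta\le\frac12 .
\]
By Pinsker's inequality, the minimum of the two densities has integral at least $1/2$. For any $\widetilde f$, the two losses $\int_{B_a}(\widetilde f\mp\psi_a)^2\,d\cQ$ add up to at least $2\beta$. Their expectations under the respective laws therefore add up to at least $\beta$. Averaging over $\omega$ and summing over the $k^K$ cells gives
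\[
\max_\omega\E_\omega\|\widetilde f-f_\omega\|_\cQ^2\ge\frac{k^K\beta}2=\frac{c^2k^{-2p}}2\ge\frac{c^2}{2^{2p+1}}\,\neff^{-2p/(2p+K)},
\]
since $\neff\ge1$ implies $k\le2\neff^{1/(2p+K)}$.
\end{proof}

\end{document}
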